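\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\kat}[1]{\text{\textbf{\textsl{#1}}}}
\newcommand{\PrSh}{\kat{PrSh}}
\newcommand{\PrShact}{\kat{PrSh}^{\mathrm{act}}}
\newcommand{\Decomp}{\kat{Decomp}}
\newcommand{\simp}{\boldsymbol{\Delta}}
\newcommand{\Deltainert}{\simp_{\mathrm{inert}}}
\newcommand{\spaces}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\el}{\operatorname{el}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Map}{\operatorname{Map}}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{numbered}[lemma]{$\!\!$}
\newenvironment{para}[1]{\begin{numbered}\textbf{#1}}{\end{numbered}}

\title{Free decomposition spaces by reflection}
\author{Claude}
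\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Hackney and Kock that left Kan
  extension along $j\colon \Deltainert\to\simp$ induces an equivalence of
  $\infty$-categories $\PrSh(\Deltainert)\simeq\Decomp_{/B\N}$. The simplices
  $(1,\ldots,1)$ span a copy of $\Deltainert$ in the category of elements of
  $B\N$. This copy is reflective, and the CULF condition says exactly that a
  presheaf factors through the reflection. The proof needs neither edgewise
  subdivision nor a formula for the Kan extension, and its only calculation is
  with natural numbers.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Background}

\noindent
\textbf{Decomposition spaces.}
The decomposition spaces of G\'alvez, Kock, and Tonks~\cite{GKT1}, or
$2$-Segal spaces of Dyckerhoff and Kapranov~\cite{DK}, are simplicial spaces
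whose $k$-simplices can be pictured as objects cut into $k$ pieces. Each has an
incidence coalgebra, and CULF maps between them give coalgebra homomorphisms.
With these maps as morphisms they form an $\infty$-category $\Decomp$.

\bigskip

\noindent
\textbf{Free decomposition spaces.}
A presheaf $A$ on the category $\Deltainert$ of inert maps consists of spaces
$A_n$ of `objects of length $n$', together with operations that shorten an
object at either end. Words in an alphabet are the basic example. Hackney and
Kock~\cite{HK-free} found that the left Kan extension $j_!(A)$ along
$j\colon\Deltainert\to\simp$ is a decomposition space, which they call
\emph{free}, and that many deconcatenation coalgebras are obtained in this way.
Their main theorem \cite[Theorem~3.2.1]{HK-free} identifies presheaves on
$\Deltainert$ with decomposition spaces CULF over $B\N$, the nerve of the
monoid $(\N,+)$.

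\bigskip

\noindent
\textbf{The approach through twisted arrows.}
The original proof rests on the untwisting theorem of the companion
paper~\cite{HK-untwist}, which compares CULF maps over a simplicial space with
right fibrations over its edgewise subdivision, and which extends a theorem of
Kock and Spivak~\cite{KS} about discrete decomposition spaces. To apply it, one
identifies $\Deltainert$ with the twisted arrow category of $B\N$, computes
$j_!$, and checks that untwisting agrees with the result. In a related
direction, Riva~\cite[Theorem~2.6]{Riva} has recently shown that the twisted
arrow category of any $\infty$-category is the localization of its category of
simplices at the active maps. His proof uses relative nerves and the
last-vertex localization.

\bigskip

\noindent
\textbf{The approach through sliced adjunctions.}
Hackney, Kock, and Steinebrunner~\cite[\S\S10--11]{HKS} prove a relative
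version of the equivalence, for an enlargement of $\simp$ and with more general
coefficients, by a more direct route. They compute the Kan extension, study its
effect on CULF maps, show that the unit of $j_!\dashv j^*$ is cartesian, and
then analyze the counit of the induced adjunction between slices. Barkan,
Haugseng, and Steinebrunner~\cite[\S2.3]{BHS} had earlier used a sliced
adjunction to prove an analogous theorem for cocartesian fibrations.

\subsection*{Contributions of the present paper}

We give a simpler proof of the Hackney--Kock theorem, in its full
$\infty$-categorical form.

\bigskip

\textbf{Theorem~\ref{thm:main}.}
\emph{We have $j_!(1)\simeq B\N$, and $j_!$ induces an equivalence}
\[
  \PrSh(\Deltainert)\simeq\Decomp_{/B\N}.
\]

\medskip

The idea can be seen on words. A word cut into pieces of prescribed lengths
$(n_1,\ldots,n_k)$ carries the same information as that word cut into single
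letters, with lengths $(1,\ldots,1)$. In general, a simplicial space over
$B\N$ is a presheaf on the category of elements $\el(B\N)$, and it is CULF when
this presheaf inverts the active arrows. So it is enough to know that every
simplex of $B\N$ has a universal refinement of the form $(1,\ldots,1)$, and
this is a statement about ordinary categories.

\bigskip

\textbf{Lemma~\ref{lem:reflection}.}
\emph{The functor $u\colon\Deltainert\to\el(B\N)$, $[n]\mapsto(1,\ldots,1)$,
has a left adjoint $\ell$ with $\ell u=\id$. The unit is active, and $\ell$
sends active arrows to identities.}

\bigskip

The theorem follows by passing to presheaves. The equivalence is precomposition
with $\ell$, and its inverse is precomposition with $u$. In particular all the
higher coherences are supplied by one natural transformation between ordinary
functors. No pullback square involving $j_!$ has to be examined. The formula
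for $j_!(A)$, and the fact that $j_!$ produces decomposition spaces and CULF
maps, come out as consequences (Corollary~\ref{cor:formulas}) and are not
needed beforehand.

\bigskip

The ingredients have precedents. The adjunction $\ell\dashv u$ appears,
expressed through a category of active arrows, in the proof of
\cite[Lemma~2.1.2]{HK-free}, where it serves to compute $j_!$. A fibrational
form of our description of CULF maps is in \cite[\S6]{HK-untwist}. That
$\Deltainert$ is the localization of $\el(B\N)$ at the active arrows also
follows from Riva's theorem. What we add is the observation that this
elementary adjunction already proves the whole equivalence, so that no general
untwisting or localization theorem is required. None of the results just
mentioned is used below. Beyond basic properties of pullbacks and adjunctions,
we use only that nerves are decomposition spaces, without which the theorem
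could not be stated, and the standard description of slices of presheaf
categories recalled in~\ref{slices}.

\section{Preliminaries}

This section contains only definitions and general facts. We write $\spaces$
for the $\infty$-category of spaces and
$\PrSh(\C)=\operatorname{Fun}(\C\op,\spaces)$. For a functor $f$ between small
categories, $f^*$ is precomposition with $f$, and its left adjoint $f_!$ is
left Kan extension.

\subsection{Decomposition spaces and CULF maps}

\begin{para}{Active and inert maps.}
  A map $\phi\colon[h]\to[k]$ in the simplex category $\simp$ is \emph{active}
  if $\phi(0)=0$ and $\phi(h)=k$. It is \emph{inert} if it is a translation,
  $\phi(i)=i+\phi(0)$. The inert maps form a subcategory with inclusion
  $j\colon\Deltainert\to\simp$.
\end{para}

\begin{para}{Decomposition spaces.}
  A simplicial space is a \emph{decomposition space} if it sends each pushout
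  in $\simp$ of an active map along an inert map to a pullback. (In such a
  pushout square, two parallel sides are active and the other two are inert.)
  The nerve of a category is a decomposition space
  \cite[Proposition~3.7]{GKT1}, so $B\N$ is one. A simplicial map is
  \emph{CULF} if its naturality square at each active map is a pullback.
  Decomposition spaces and CULF maps form a subcategory $\Decomp$ of
  $\PrSh(\simp)$.
\end{para}

Although this subcategory is not full, it becomes full after slicing. This is
well known (cf.~\cite[\S4]{GKT1}), and we recall the argument.

\begin{lemma}\label{lem:full}
  If $X$ is a decomposition space, then $\Decomp_{/X}$ is the full subcategory
  of $\PrSh(\simp)_{/X}$ spanned by the CULF maps $Y\to X$.
\end{lemma}

\begin{proof}
  If $Y\to X$ and $Z\to X$ are CULF, then every map $Y\to Z$ over $X$ is CULF,
  by cancellation of pullbacks. It remains to see that $Y$ is a decomposition
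  space. An active-inert pushout gives two diagrams with the same outer
  rectangle,
  \[
  \begin{tikzcd}
    Y_{n'} \rar \dar & Y_n \rar \dar & X_n \dar \\
    Y_{m'} \rar & Y_m \rar & X_m
  \end{tikzcd}
  \qquad
  \begin{tikzcd}
    Y_{n'} \rar \dar & X_{n'} \rar \dar & X_n \dar \\
    Y_{m'} \rar & X_{m'} \rar & X_m ,
  \end{tikzcd}
  \]
  where the vertical maps are induced by the active ones. The last three
  squares are pullbacks by hypothesis, hence so is the first.
\end{proof}

\subsection{Categories of elements}

\begin{para}{The presheaf of fibers.}\label{slices}
  Let $X$ be a simplicial set. Its \emph{category of elements} $\el(X)$ is the
  ordinary category whose objects are the simplices of $X$, and whose arrows
  from $a\in X_h$ to $b\in X_k$ are the maps $\phi\colon[h]\to[k]$ with
  $\phi^*b=a$. We call such an arrow \emph{active} if $\phi$ is active. Write
  $p\colon\el(X)\to\simp$ for the projection.

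  We use the standard equivalence
  \begin{equation}\label{eq:slice}
    \PrSh(\simp)_{/X}\simeq\PrSh(\el X),
  \end{equation}
  which sends $Y\to X$ to its presheaf of fibers
  $b\mapsto Y_b:=Y_k\times_{X_k}\{b\}$, and under which the forgetful functor
  to $\PrSh(\simp)$ becomes $p_!$. See for example \cite[\S9]{GHN}. (In terms
  of right fibrations, \eqref{eq:slice} holds because a functor to $\el(X)$ is
  a right fibration precisely when its composite with $p$ is. The forgetful
  functor is then composition with $p$, which is left adjoint to the base
  change $p^*$.)
\end{para}

Let $\PrShact(\el X)\subset\PrSh(\el X)$ be the full subcategory of presheaves
that send active arrows to equivalences.

\begin{lemma}\label{lem:dictionary}
  If the simplicial set $X$ is a decomposition space, then \eqref{eq:slice}
  restricts to an equivalence $\Decomp_{/X}\simeq\PrShact(\el X)$.
\end{lemma}

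\begin{proof}
  Pullbacks of spaces are detected on fibers. So the naturality square of
  $Y\to X$ at $\phi\colon[h]\to[k]$ is a pullback if and only if
  $Y_b\to Y_{\phi^*b}$ is an equivalence for every $b\in X_k$. Thus $Y\to X$ is
  CULF if and only if its presheaf of fibers inverts the active arrows. Now
  apply Lemma~\ref{lem:full}.
\end{proof}

\section{Main theorem}

\subsection{The reflection}

\begin{para}{Simplices of $B\N$.}
  We record a $k$-simplex $(n_1,\ldots,n_k)$ of $B\N$ by its partial sums
  $b_i=n_1+\cdots+n_i$, that is, as a sequence of natural numbers
  $b=(0=b_0\leq b_1\leq\cdots\leq b_k)$. The edge from vertex $i$ to vertex
  $i'$ is $b_{i'}-b_i$. An arrow in $\el(B\N)$ from an $h$-simplex $a$ to a
  $k$-simplex $b$ is therefore a monotone map $\phi\colon[h]\to[k]$ such that
  \begin{equation}\label{eq:arrow}
    b_{\phi(i)}=a_i+b_{\phi(0)}\qquad\text{for all } i\in[h].
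  \end{equation}

  Let $u_n=(0\leq1\leq\cdots\leq n)$ be the $n$-simplex corresponding to
  $(1,\ldots,1)$. By \eqref{eq:arrow}, the arrows $u_m\to u_n$ are the inert
  maps $[m]\to[n]$. So $[n]\mapsto u_n$ defines a functor
  \[
    u\colon\Deltainert\longrightarrow\el(B\N)
    \qquad\text{with}\qquad pu=j .
  \]
\end{para}

\begin{lemma}\label{lem:reflection}
  The functor $u$ has a left adjoint $\ell$, whose counit is an identity
  $\ell u=\id$. The components of the unit $\eta\colon\id\Rightarrow u\ell$ are
  active, and $\ell$ sends active arrows to identities.
\end{lemma}

\begin{proof}
  For an $h$-simplex $a$, the map $i\mapsto a_i$ is an active arrow
  $\eta_a\colon a\to u_{a_h}$. By \eqref{eq:arrow}, any arrow
  $\phi\colon a\to u_n$ has the form $\phi(i)=a_i+\phi(0)$. It is therefore
  $\eta_a$ followed by a unique inert map $[a_h]\to[n]$, namely translation by
  $\phi(0)$. This universal property gives a left adjoint with $\ell(a)=[a_h]$
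  and unit $\eta$. Since $\eta_{u_n}=\id$, the counit is an identity.

  If $\phi\colon a\to b$ is active, then \eqref{eq:arrow} reads
  $b_{\phi(i)}=a_i$. Hence $b_k=a_h$ and $\eta_b\,\phi=\eta_a$, which means
  that $\ell(\phi)=\id$.
\end{proof}

\subsection{The equivalence}

\begin{theorem}[Hackney--Kock]\label{thm:main}
  We have $j_!(1)\simeq B\N$, and the functor
  $A\mapsto\bigl(j_!(A)\to j_!(1)\bigr)$ is an equivalence of
  $\infty$-categories
  \[
    \PrSh(\Deltainert)\xrightarrow{\ \sim\ }\Decomp_{/B\N}.
  \]
\end{theorem}

\begin{proof}
  Precomposition preserves the triangle identities, so it turns $\ell\dashv u$
  into an adjunction
  \[
    \ell^*\colon\PrSh(\Deltainert)\rightleftarrows\PrSh(\el B\N):u^*,
    \qquad \ell^*\dashv u^*.
  \]
  Its unit is the identity $\id=u^*\ell^*$, and its counit $\ell^*u^*F\to F$
  has components $F(\eta_a)$. Since $\ell$ inverts active arrows, $\ell^*$
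  lands in $\PrShact(\el B\N)$. Since each $\eta_a$ is active, the counit is
  invertible on that subcategory. Together with Lemma~\ref{lem:dictionary},
  this gives an equivalence
  \[
    \Phi\colon\ \PrSh(\Deltainert)
    \xrightarrow[\ \sim\ ]{\ell^*}\PrShact(\el B\N)\simeq\Decomp_{/B\N}.
  \]

  By~\ref{slices}, the underlying simplicial space of $\Phi(A)$ is
  $p_!\ell^*(A)$. The functor $p_!\ell^*$ is left adjoint to $u^*p^*=j^*$, so
  it is $j_!$. Finally, the equivalence $\Phi$ preserves terminal objects.
  Hence $j_!(1)\simeq B\N$, and the structure map of $\Phi(A)$, being the map
  to the terminal object, is $j_!(A\to1)$, naturally in $A$.
\end{proof}

\section{Miscellaneous consequences}

The proof of the theorem is now complete. We end by recovering the statements
that accompany it in \cite[\S\S2--3]{HK-free}.

\subsection{Explicit descriptions}

\begin{cor}\label{cor:formulas}
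  The functor $j_!$ sends all presheaves to decomposition spaces and all maps
  to CULF maps, and
  \[
    j_!(A)_k\simeq\sum_{(n_1,\ldots,n_k)\in\N^k}A_{n_1+\cdots+n_k}.
  \]
  A simplicial space $Y$ is a free decomposition space precisely when there is
  a CULF map $Y\to B\N$. In that case $Y\simeq j_!(A)$, where $A_n$ is the
  fiber of $Y_n\to\N^n$ over $(1,\ldots,1)$.
\end{cor}

\begin{proof}
  The space $j_!(A)_k$ is the sum of its fibers over the set $(B\N)_k$, and the
  fiber over $b$ is $(\ell^*A)(b)=A_{b_k}$. The other assertions restate that
  $\Phi$ is an equivalence onto $\Decomp_{/B\N}$, with inverse given by $u^*$.
\end{proof}

\begin{para}{Words.}
  Let $A_n=S^n$ for a set $S$, with inert maps acting by passage to blocks of
  consecutive letters. The fiber of $j_!(A)$ over a $k$-simplex $b$ consists of
  the words of length $b_k$, regarded as cut at the positions
  $b_1,\ldots,b_{k-1}$. The arrow $\eta_b$ acts on a word cut into single
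  letters by retaining just those cuts, with their multiplicities. This is the
  bijection described in the introduction.
\end{para}

\subsection{Full faithfulness}

The following is a direct form of the length argument of
\cite[\S3.3]{HK-free}.

\begin{lemma}\label{lem:unique}
  For any simplicial space $Y$, the space of CULF maps $Y\to B\N$ is empty or
  contractible.
\end{lemma}

\begin{proof}
  Since $B\N$ is the nerve of an ordinary monoid, the maps $Y\to B\N$ form a
  set, and each is determined by its values on edges. Let $f$ and $g$ be CULF,
  and let $y\in Y_1$ have $f(y)=n$. The pullback square for $f$ at the active
  map $[1]\to[n]$ provides an $n$-simplex with long edge $y$ whose principal
  edges $e_1,\ldots,e_n$ satisfy $f(e_i)=1$. In particular no $e_i$ is
  degenerate. The pullback square for $g$ at $[1]\to[0]$ then shows that
  $g(e_i)\neq0$. Hence $g(y)=\sum_i g(e_i)\geq n=f(y)$, and by symmetry $f=g$.
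\end{proof}

\begin{cor}
  As a functor from $\PrSh(\Deltainert)$ to $\Decomp$, left Kan extension along
  $j$ is fully faithful.
\end{cor}

\begin{proof}
  By Theorem~\ref{thm:main}, $j_!$ identifies $\Map(A,A')$ with a fiber of
  \[
    \Map_{\Decomp}(j_!A,j_!A')\longrightarrow\Map_{\Decomp}(j_!A,B\N).
  \]
  The target is contractible by Lemma~\ref{lem:unique}.
\end{proof}

\end{document}
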